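\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:dense}}
\newtheorem*{introgenus}{Theorem~\ref{thm:genus}}
\newtheorem*{introexact}{Theorem~\ref{thm:exact}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
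\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Grope distances between knots are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran, Harvey and Powell used gropes to define pseudo-metrics $d^q$, $q\geq 1$, on the knot concordance group, and proved that they are not discrete when $q>1$. We show that for every $q\geq 1$, including $q=1$, the distances between knots are dense in $[0,\infty)$, both smoothly and topologically. This follows from a bi-Lipschitz embedding of a weighted $\ell^1$ sum of infinite cyclic groups, with constants independent of $q$. In particular, different values of $q$ give different topologies. The same argument produces, for every $n$, $n$-solvable knots of arbitrarily large topological four-genus. This answers a question of Cha that had been settled for $n\leq 2$. We also find knots at distance exactly $(2q)^{-n}$ from the unknot for every $n\geq 1$.
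\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ and $\CC^{top}$ denote the smooth and topological knot concordance groups, and let $\GG_n\subset\CC$ be the subgroup of knots that bound a symmetric grope of height $n$ in $B^4$. For each real $q\geq 1$, Cochran, Harvey and Powell~\cite{CHP} defined a pseudo-norm $\|K\|^q$ on $\CC$, with associated pseudo-metric $d^q$. It is a weighted slice genus, in which a handle of the surface is discounted when its two basis curves bound gropes. We write $\|K\|^q_{top}$ and $d^q_{top}$ for the quotient pseudo-norm and pseudo-metric on $\CC^{top}$.

Their main theorem~\cite[Theorem~2.13]{CHP} gives, for $q>1$, sequences of knots whose norms are positive and tend to zero. For $q=1$ they obtained such sequences only for links with at least two components. The difficulty for knots was that their construction doubles the genus of the first stage each time it raises the height, and for $q=1$ this cancels the discount.

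We settle the case $q=1$. More generally, we determine the norm up to a universal factor on a subgroup of infinite rank, for all $q$ at once.

\begin{intromain}
There are a constant $C$ and knots $K_n\in\GG_{n+2}$, $n\geq 2$, with the following property. For every $q\geq 1$ and every finitely supported sequence of integers $(a_n)$, the knot $K=\#_n\, a_nK_n$ satisfies
\[
\frac{1}{80}\sum_n\frac{|a_n|}{(2q)^{n+1}}\;\leq\;\|K\|^q_{top}\;\leq\;\|K\|^q\;\leq\; C\sum_n\frac{|a_n|}{(2q)^{n+1}}.
\]
\end{intromain}

Thus every subsequence of $\{K_n\}$ has positive norms tending to zero, for every $q\geq 1$. In fact every nonnegative real number, and not only zero, is an accumulation point of norms.

\begin{introcor}
For every $q\geq 1$ the following hold in $(\CC,d^q)$ and in $(\CC^{top},d^q_{top})$.
\begin{enumerate}[(1)]
\item The set of distances is dense in $[0,\infty)$. In particular the topology is not discrete.
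\item Every term $\GG_n$ of the grope filtration has infinite diameter.
\item The topology differs from the one defined by any other parameter $q'\geq 1$.
\item The space is not complete.
\end{enumerate}
\end{introcor}

Statement (2) requires knots that lie arbitrarily deep in the filtration and have large topological four-genus $g_4^{top}$. Cha asked whether, for fixed $n$, there are $n$-solvable knots of arbitrarily large four-genus~\cite[Remark~5.6]{Cha}. Work of Gilmer~\cite{Gil} and Cha~\cite{Cha} covers $n\leq 1$. Cha, Miller and Powell~\cite[Theorem~1.2]{CMP} settled $n=2$, with knots in $\GG_4$, and conjectured that the answer is always yes. Knots in $\GG_{n+2}$ are $n$-solvable~\cite[Theorem~8.11]{COT}, so the next theorem confirms this.

\begin{introgenus}
For all $n\geq 2$ and $m\geq 1$, the knot $mK_n\in\GG_{n+2}$ satisfies
\[g_4^{top}(mK_n)\geq \frac{m}{12n+2}.\]
\end{introgenus}

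The earlier bounds that hold at every depth, due to Horn~\cite{Hor2} and to Cochran, Harvey and Powell~\cite[Theorem~8.4]{CHP}, concern surfaces that extend to a grope of height $n+2$. They do not exclude a surface of genus one that fails to extend.

A separate and more elementary argument gives exact values. A knot outside $\GG_{n+2}$ has norm at least $(2q)^{-n}$ by~\cite[Proposition~2.10]{CHP}, and we show that this bound is sharp.

\begin{introexact}
For every $n\geq 1$ there are infinitely many knots $K\in\GG_{n+1}\sm\GG_{n+2}$, linearly independent in $\CC^{top}$, such that $\|K\|^q=\|K\|^q_{top}=(2q)^{-n}$ for all $q\geq 1$.
\end{introexact}

The knots $K_n$ are iterated satellites built from trefoils. The outline of our lower bound follows Cochran, Orr and Teichner~\cite{COT}, Cochran, Harvey and Leidy~\cite{CHL}, and Cha~\cite{Cha}. One uses duality to show that infection curves survive in solvable quotients of the fundamental group of a $4$-manifold, and then compares an $L^{(2)}$-signature with a Betti number. For surfaces of positive genus, survival has previously been proved by counting generators of modules over commutative principal ideal domains. As explained in~\cite{CMP}, no such count was available over the noncommutative rings that occur at greater depth.

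Our substitute is the rank inequality of Proposition~\ref{prop:rank}. Its hypothesis is that certain meridians are divisible by neither $2$ nor $3$ in the module that they generate. It implies that all but a controlled number of the meridians one level deeper have the same property, so it can be applied repeatedly.

We have not optimized the constants. We do not decide whether $d^1$ is a metric on $\CC$, a question raised in~\cite{CHP}.

\subsection*{Organization of the paper}
Section~\ref{sec:metric} recalls the metrics and reduces the main theorem to an upper and a lower bound. Section~\ref{sec:examples} constructs the knots $K_n$ and proves the upper bound. Section~\ref{sec:rank}, which is purely algebraic, contains the rank inequality. Section~\ref{sec:lower} uses it to prove the lower bound and Theorem~\ref{thm:genus}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{The metrics and the main theorem}\label{sec:metric}

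We use the conventions of~\cite[Section~2]{CHP}. A \emph{symmetric grope} of height one is a compact connected oriented surface with one boundary circle. One of height $n+1$ is obtained from such a surface by attaching symmetric gropes of height $n$ along the curves of a standard symplectic basis. A grope of height zero is empty.

A \emph{branch-symmetric grope} $\Sigma$ has a first stage $\Sigma_1$ of some genus $g$, with standard basis curves $\alpha_j,\beta_j$ for $1\leq j\leq g$. Symmetric gropes of a common height $n_j\geq 0$ are attached to $\alpha_j$ and to $\beta_j$. Their union is the $j$th \emph{branch}, and $n_j$ is its \emph{length}. No surface above the first stage may be a disk. Gropes in $4$-manifolds are always smoothly embedded and framed, so they have disjoint parallel copies.

Let $g^j_k$ be the total genus of the surfaces of the $j$th branch that lie in the $k$th stage of $\Sigma$. Set
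\[
\|\Sigma\|^q=\sum_{j=1}^g\frac{1}{q^{n_j}}\Big(1-\sum_{k=2}^{n_j+1}\frac{1}{g^j_k}\Big).
\]
Then $\|K\|^q$ is the infimum of $\|\Sigma\|^q$ over the branch-symmetric gropes in $B^4$ bounded by $K$, and $d^q(K,J)=\|K\#-J\|^q$. This is a pseudo-metric on $\CC$~\cite[Lemma~2.5]{CHP}. Define $\|K\|^q_{top}$ to be the infimum of $\|K'\|^q$ over the knots $K'$ topologically concordant to $K$. For $q>1$, topologically slice knots have norm zero~\cite[Remark~2.8]{CHP}, so this gives the pseudo-metric $d^q_{top}$ of~\cite{CHP}.

Call a grope \emph{dyadic} if every surface above the first stage has genus one, and \emph{simple} if the first stage has genus one as well. Since $g^j_k\geq 2^{k-1}$,
\begin{equation}\label{eq:basic}
\|\Sigma\|^q\geq\sum_{j=1}^g(2q)^{-n_j},\qquad\text{with equality if $\Sigma$ is dyadic.}
\end{equation}

For a symmetric grope $G$, define $s(G)$ recursively by $s(\emptyset)=1$ and $s(G)=\sum_j s(G_j')s(G_j'')$, where $G_j'$ and $G_j''$ are the gropes attached to the $j$th pair of basis curves of the first stage. A simple grope has $s=1$. We need Krushkal's grope splitting in the following form.

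\begin{lemma}\label{lem:split}
If $K$ bounds a symmetric grope $G$ in $B^4$, then it bounds a dyadic symmetric grope of the same height whose first stage has genus $s(G)$.
\end{lemma}

\begin{proof}
The splitting move~\cite[Lemma~4]{Kru}, also described in~\cite[Remark~2.4]{CHP}, applies to a pair of dual curves carrying gropes $G'$ and $G''$, where $G'=H_1\natural H_2$ is a boundary connected sum. It adds a tube to the surface containing the curves. The pair is replaced by two pairs, carrying $H_1$ and $H_2$ respectively, each opposite a parallel copy of $G''$. If $G'$ and $G''$ are dyadic with first stages of genus $a$ and $b$, then repeated splitting gives $ab$ pairs carrying simple gropes. Apply this from the top stage downwards.
\end{proof}

We now state the main theorem, and deduce it from two propositions proved later.

\begin{theorem}\label{thm:main}
There are a constant $C$ and knots $K_n\in\GG_{n+2}$, $n\geq 2$, with the following property. For every $q\geq 1$ and every finitely supported sequence of integers $(a_n)$, the knot $K=\#_n\, a_nK_n$ satisfies
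\[
\frac{1}{80}\sum_n\frac{|a_n|}{(2q)^{n+1}}\;\leq\;\|K\|^q_{top}\;\leq\;\|K\|^q\;\leq\; C\sum_n\frac{|a_n|}{(2q)^{n+1}}.
\]
\end{theorem}

\begin{proof}
The knots are given in Definition~\ref{def:Kn}. By Proposition~\ref{prop:upper}, $K_n$ bounds a dyadic grope with $C$ branches, all of length $n+1$. The last inequality follows from \eqref{eq:basic} and the triangle inequality. The middle one holds by definition, and the first is Proposition~\ref{prop:lower}.
\end{proof}

\begin{corollary}\label{cor:dense}
For every $q\geq 1$ the following hold in $(\CC,d^q)$ and in $(\CC^{top},d^q_{top})$.
\begin{enumerate}[(1)]
\item The set of distances is dense in $[0,\infty)$. In particular the topology is not discrete.
\item Every term $\GG_n$ of the grope filtration has infinite diameter.
\item The topology differs from the one defined by any other parameter $q'\geq 1$.
\item The space is not complete.
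\end{enumerate}
\end{corollary}

\begin{proof}
Fix $n$. The norms of $mK_n$, for $m=0,1,2,\dots$, start at zero and are unbounded. This proves (2). Consecutive norms differ by at most $C(2q)^{-n-1}$, so they meet every closed subinterval of $[0,\infty)$ of that length. Letting $n\to\infty$ proves (1).

For (3), we may suppose that $q<q'$. Put $m_n=\lceil(2q)^{n+1}\rceil$. The $q'$-norms of $m_nK_n$ tend to zero, while the $q$-norms are at least $1/80$.

For (4), let $A\subset\{2,3,\dots\}$. The partial sums of $\sum_{n\in A}K_n$ form a Cauchy sequence. By the lower bound, distinct sets $A$ give distinct points of the completion. There are uncountably many sets $A$ and only countably many knots.
\end{proof}

\section{Examples of knots with small norm}\label{sec:examples}

Write $E_K$ for the exterior of a knot $K$, and $M_K$ for its zero surgery. Let $P$ be a knot, and let $\eta\subset E_P$ be a curve that is unknotted in $S^3$. The satellite $P(J,\eta)$ is the knot with exterior $(E_P\sm\nu\eta)\cup E_J$, where the meridian and longitude of $J$ are glued to the zero-framed longitude and the meridian of $\eta$ respectively. If $P$ and $J$ are slice, so is $P(J,\eta)$. If $\eta$ is a meridian of $P$, the satellite is $P\#J$.

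Let $T$ be the right-handed trefoil and let $\Delta(t)=t-1+t^{-1}$ be its Alexander polynomial. Curves like the one in the next lemma appear in~\cite[Lemma~3.9]{CT} and~\cite[Lemma~6.2]{CHP}.

\begin{lemma}\label{lem:eta}
There is a punctured torus $\Theta\subset E_T$ with the following properties.
\begin{enumerate}[(1)]
\item The two basis curves of $\Theta$ bound disks in $S^3$, on opposite sides of $\Theta$, whose interiors miss $\Theta$ and each other. Each disk meets $T$ transversely in one point.
\item The curve $\eta=\partial\Theta$ is unknotted in $S^3$ and generates the Alexander module $\Z[t^{\pm1}]/\Delta$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the standard punctured torus $\Theta\subset\R^3$ with its two caps. A regular neighborhood of their union is a $3$-ball, made of $\Theta\times[0,1]$ and two $2$-handles. The cocores of the handles form a trivial $2$-string tangle. Identify this tangle with one side of a $2$-bridge sphere for $T$. Then (1) holds, and compressing $\Theta$ along one cap shows that $\eta$ is unknotted. The map $\pi_1(\Theta)\to\pi_1(E_T)$ is onto, so $\eta$ is the commutator of two generators of the knot group. Hence it normally generates the commutator subgroup, and so generates the Alexander module.
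\end{proof}

Let $R=T\#-T$, with the sum taken away from $\Theta$ and its caps. Define pairs $(R_k,\eta_k)$ by $(R_1,\eta_1)=(R,\eta)$ and
\[R_{k+1}=R_k(R,\eta_k),\]
where $\eta_{k+1}$ is the copy of $\eta$ in the newly inserted $E_R$. This copy of $E_R$ is embedded in $S^3$ in the usual way, so $\eta_{k+1}$ is unknotted and the recursion makes sense. Each $R_k$ is slice.

The evident disk bounded by $\eta_n$ meets $R_n$ in $2^n$ points. This is the source of the exponential growth of the genus in~\cite[Proposition~6.1]{CHP}. We avoid it by infecting along the commutator of $\eta_n$ with a meridian.

Choose a meridian disk $D$ for $R_n$, and isotope $\eta_n$ in $E_{R_n}$ so that it meets $D$ in a single point, lying on $\partial D$. Thicken $\partial D\cup\eta_n$ to a punctured torus $\Theta_n\subset E_{R_n}$ that is perpendicular to $D$ along $\partial D$ and induces the zero framing on $\eta_n$. Put $\gamma_n=\partial\Theta_n$. Compressing $\Theta_n$ along $D$ shows that $\gamma_n$ bounds an embedded disk meeting $R_n$ in two points.

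\begin{definition}\label{def:Kn}
For $n\geq 2$, let $K_n=R_n(T\#T,\gamma_n)$.
\end{definition}

\begin{lemma}\label{lem:gamma}
The curve $\gamma_n\times\{0\}$ bounds a dyadic symmetric grope of height $n$ in $E_{R_n}\times[0,1]$ whose first stage has genus two.
\end{lemma}

\begin{proof}
Let $X_k=E_{R_k}\sm\nu\eta_k$. We show by induction that a zero-framed longitude of $\eta_k$ in $X_k\times\{0\}$ bounds a simple grope $G_k$ of height $k$ in $X_k\times[0,1]$. For $k=1$, push $\Theta$ into the interior.

Next, $X_{k+1}=X_k\cup(E_R\sm\nu\eta)$. The second piece contains $\Theta$, with a collar of its boundary removed, and the two punctured caps. These caps are annuli from the basis curves of $\Theta$ to two meridians of $R$, that is, to two parallel longitudes of $\eta_k$. They carry the framings induced by $\Theta$ to the framings induced by the torus $\partial\nu\eta_k$, which are the zero framings. Attach two parallel copies of $G_k\subset X_k\times[0,1]$ to these longitudes, and push the result into the interior, fixing its boundary. This gives $G_{k+1}$.

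Finally, $\Theta_n\sm\nu\eta_n$ is a pair of pants bounded by $\gamma_n$ and two zero-framed longitudes of $\eta_n$. Attach two parallel copies of $G_n$ to it and push it in.
\end{proof}

We recall two facts from~\cite{CHP}. A \emph{tip} of a grope is a basis curve on a top stage surface. The tips of a grope in $B^4$ bound disjointly embedded framed disks, called \emph{caps}, whose interiors meet the grope only in its first stage~\cite[Lemma~5.2]{CHP}. The number of intersection points of a cap is its \emph{multiplicity}.

The second fact is the slice case of~\cite[Proposition~5.3]{CHP}. Suppose that $P$ is slice, and that $\gamma\subset E_P$ bounds a disk meeting $P$ in $w$ points. Suppose also that $\gamma$ bounds a symmetric grope $G_\gamma$ in the exterior of a slice disk, and that $J$ bounds a grope $G_J$ with a chosen set of caps. Then $P(J,\gamma)$ bounds a grope in $B^4$ of the following abstract form. Take the boundary connected sum of $w$ copies of $G_J$, and to each tip whose cap has multiplicity $m$ attach the boundary connected sum of $m$ copies of $G_\gamma$.

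\begin{proposition}\label{prop:upper}
There is a constant $C$ such that, for all $n\geq2$, the knot $K_n$ bounds a dyadic symmetric grope of height $n+2$ whose first stage has genus $C$.
\end{proposition}

\begin{proof}
The knot $J=T\#T$ has Arf invariant zero, so it bounds a symmetric grope $G_J$ of height two; see~\cite[Section~8]{COT} and~\cite[Example~2.9]{CHP}. Fix $G_J$ and a set of caps for it. After finger moves we may assume that all multiplicities are positive.

Apply the construction above to $P=R_n$ and $\gamma=\gamma_n$, with $w=2$ and the grope of Lemma~\ref{lem:gamma}. We obtain a symmetric grope $G$ of height $n+2$ bounded by $K_n$. Its first three stages form an abstract grope that does not depend on $n$, and the gropes attached to its third stage are simple. Hence $C=s(G)$ does not depend on $n$. Now use Lemma~\ref{lem:split}.
\end{proof}

\section{A rank inequality over solvable group rings}\label{sec:rank}

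Let $\Gamma$ be a poly-torsion-free-abelian (PTFA) group. Then $\Q\Gamma$ is an Ore domain~\cite[Proposition~2.5]{COT}, and we write $\KK$ for its skew field of fractions. For a matrix $S$, let $S^*$ be the conjugate transpose with respect to the involution $g\mapsto g^{-1}$. Throughout this section $N$ is an abelian normal subgroup of $\Gamma$ such that $G=\Gamma/N$ is torsion-free. We use additive notation in $N$ when discussing divisibility.

\begin{definition}\label{def:primitive}
Let $(x_i)_{i\in I}$ be a finite family in $N$, and let $P\subset N$ be the subgroup generated by all the $\Gamma$-conjugates of its members. The family is \emph{$6$-primitive} if no $x_i$ lies in $2P$ or in $3P$.
\end{definition}

The number $6$ appears because the roots of $\Delta$ are the primitive sixth roots of unity.

\begin{proposition}\label{prop:rank}
Let $(x_i)_{i\in I}$ be $6$-primitive, and let $L=\diag(\pm\Delta(x_i)^{-1})_{i\in I}$ with any choice of signs. Let $I'\subset I$ and $p\in\{2,3\}$. Let $S$ be an $I\times I'$ matrix over $\Z\Gamma$ such that
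\[S_{ia}\equiv\delta_{ia}u_a\pmod{p\Z\Gamma},\]
where each $u_a$ is either $1$, or $1-t_a$ for some $t_a\in\Gamma\sm N$. Then for every $I'\times I'$ matrix $Z$ over $\Q\Gamma$,
\[\rank_{\KK}(S^*LS+Z)\geq |I'|/3.\]
\end{proposition}

We first pass to a large matrix over a commutative field. This step uses F{\o}lner sets, a standard way to compute ranks over amenable groups; see for example~\cite{Ele}. We then specialize to a matrix of meromorphic functions of one variable, many of which have a common pole, and estimate the rank of the residue modulo $p$.

\begin{proof}
Put $Q=S^*LS+Z$ and $r=\rank_\KK Q$.

\emph{Step 1: truncation.} Let $\mathbb{F}\subset\KK$ be the field of fractions of $\Q N$. Choose a lift $\hat g\in\Gamma$ of each $g\in G$. Then $\mathcal{R}=\bigoplus_{g\in G}\hat g\,\mathbb{F}$ is a subring of $\KK$ containing the entries of all our matrices. Left multiplication by a matrix $A$ over $\mathcal R$ is right $\mathbb{F}$-linear, with coefficients defined by
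\[A_{ia}\hat h=\sum_{g\in G}\hat g\,A_{(i,g),(a,h)},\qquad A_{(i,g),(a,h)}\in\mathbb{F}.\]
For finite sets $F_1,F_2\subset G$, let $A[F_1,F_2]$ be the finite matrix of these coefficients with $g\in F_1$ and $h\in F_2$.

Let $\Omega\subset G$ be a finite set containing $1$ and the supports of all entries of $S$ and $Q$. Fix $\delta>0$. The group $G$ is solvable, hence amenable, so there is a finite nonempty set $F\subset G$ for which $F'=\Omega F$ satisfies $|F'|\leq(1+\delta)|F|$.

If the coordinates of a column vector $v$ are supported in $F$, then those of $Qv$ are supported in $F'$. There are $r$ rows of $Q$ of which all other rows are left $\KK$-linear combinations, so $Qv$ is determined by the corresponding $r$ coordinates. Therefore
\begin{equation}\label{eq:rankupper}
\rank_{\mathbb F}Q[F,F]\leq\rank_{\mathbb F}Q[F',F]\leq r|F'|\leq r(1+\delta)|F|.
\end{equation}
Multiplication by $L$ preserves supports, so
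\begin{equation}\label{eq:truncated}
Q[F,F]=S^*[F,F']\;L[F',F']\;S[F',F]+Z[F,F].
\end{equation}
Here $L[F',F']$ is diagonal, with entries $\pm\Delta(x_{i,g})^{-1}$, where $x_{i,g}=\hat g^{-1}x_i\hat g$. The truncations of $S$ and $S^*$ have entries in $\Z N$, and that of $Z$ has entries in $\Q N$.

\emph{Step 2: the choice of a homomorphism.} The elements $x_{i,g}$ with $(i,g)\in I\times F'$ generate a free abelian group $P_0$ of finite rank. Since the family is $6$-primitive, none of them lies in $2P_0$ or $3P_0$. So a uniformly random homomorphism $P_0\to\Z/6$ takes each of them to a uniformly distributed element. Some homomorphism therefore takes $x_{i,g}$ to $\pm1$ for at least a third of the pairs $(i,g)\in I'\times F$. Lift it to a homomorphism $P_0\to\Z$, and extend this to a homomorphism $\varphi\colon N\to\Q$. The numbers $m_{i,g}=\varphi(x_{i,g})$ are integers for all $(i,g)\in I\times F'$.

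\emph{Step 3: the residue.} Substitute the function $\exp(\sqrt{-1}\,\varphi(x)\theta)$ of a complex variable $\theta$ for each $x\in N$. This takes $\Q N$ to entire functions, and takes $\Delta(x_{i,g})$ to the nonzero function $2\cos(m_{i,g}\theta)-1$. Thus \eqref{eq:truncated} becomes a matrix $Q(\theta)$ of meromorphic functions. Vanishing minors remain zero, so the rank does not increase.

For an integer $m$, the function $2\cos(m\theta)-1$ vanishes at $\pi/3$ exactly when $m\equiv\pm1\pmod 6$. Its derivative there is then $\mp\sqrt3\,m$. Hence
\[\lim_{\theta\to\pi/3}\sqrt3\,(\theta-\pi/3)\,Q(\theta)=S_1DS_2,\]
where $S_1$ and $S_2$ are the values at $\pi/3$ of $S^*[F,F']$ and $S[F',F]$. The matrix $D$ is diagonal, with entry $\pm1/m_{i,g}$ if $m_{i,g}\equiv\pm1\pmod 6$, and entry $0$ otherwise. The term involving $Z$ has no pole and has disappeared. Rank does not increase in a limit, so $\rank S_1DS_2\leq\rank_{\mathbb F}Q[F,F]$.

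\emph{Step 4: reduction modulo $p$.} The entries of $S_1$ and $S_2$ lie in the ring of integers of a cyclotomic field, and the denominators in $D$ are prime to $6$. Reduce modulo a prime ideal above $p$, and denote the reductions by bars. Once more the rank does not increase.

By the hypothesis on $S$, the rows of $\bar S_2$ and the columns of $\bar S_1$ indexed outside $I'\times F'$ vanish. Delete them, and delete the corresponding rows and columns of $\bar D$. By Step~2, what remains of $\bar D$ has rank at least $|I'||F|/3$.

The matrix $\bar S_2$ is now block diagonal, with one $F'\times F$ block for each $a\in I'$. We claim that each block is injective. This is clear if $u_a=1$. If $u_a=1-t_a$, then column $h$ has exactly two nonzero entries, in rows $h$ and $t_ah$. So the support of a vector in the kernel is a finite set closed under left multiplication by $t_a$. It is empty, because $t_a$ has infinite order in $G$. The same reasoning applies to the transpose of $\bar S_1$.

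Thus the cokernel of $\bar S_2$ and the kernel of $\bar S_1$ both have dimension $|I'|(|F'|-|F|)\leq\delta|I'||F|$. It follows that
\[\rank\bar S_1\bar D\bar S_2\geq\big(\tfrac13-2\delta\big)|I'||F|.\]
Together with \eqref{eq:rankupper}, this gives $r(1+\delta)\geq(\frac13-2\delta)|I'|$. Let $\delta\to0$.
\end{proof}

\begin{remark}
It would not be enough to assume that the $x_i$ are nontrivial. Let $\Gamma=N=\langle x\rangle$ and $x_i=x^{2^i}$. The polynomials $\Delta(x_i)$ are pairwise coprime over $\Q$, and the Chinese remainder theorem gives a matrix $Z$ for which $L+Z$ has rank one.
\end{remark}

\section{Lower bounds from $L^{(2)}$-signatures}\label{sec:lower}

Fix a nontrivial combination $K=\#_n\,a_nK_n$. We treat two situations together.
\begin{enumerate}[(A)]
\item The knot $K$ is topologically concordant to a knot that bounds a branch-symmetric grope $\Sigma$, with branches of lengths $n_1,\dots,n_g$.
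\item The knot $K$ bounds a locally flat surface $\Sigma$ of genus $g$ in $B^4$. In this case we put $n_1=\dots=n_g=0$.
\end{enumerate}
In both situations let
\[b_k=\#\{j\mid n_j\leq k\}.\]

\subsection*{Signature defects}
We use the following standard facts about a PTFA group $\Gamma$ and its skew field $\KK$.

First, let $X$ be a compact connected manifold with first Betti number one, and let $\pi_1(X)\to\Gamma$ be nontrivial. Then $H_0(X;\KK)=H_1(X;\KK)=0$ by~\cite[Propositions~2.9 and~2.11]{COT}.

Second, let $W$ be a compact oriented topological $4$-manifold with a homomorphism $\phi\colon\pi_1(W)\to\Gamma$. The Cheeger--Gromov invariant~\cite{ChG} of the boundary, summed over its components, satisfies
\begin{equation}\label{eq:defect}
\rho(\partial W,\phi)=\sigma^{(2)}(\lambda)-\sigma(W),
\end{equation}
where $\lambda$ is the intersection form on $H_2(W;\KK)$. The $L^{(2)}$-signature $\sigma^{(2)}$ is additive on orthogonal sums, vanishes on nonsingular metabolic forms, and is at most the rank of the form in absolute value. See~\cite[Section~5]{COT} and~\cite{Cha}.

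Third, the $\rho$-invariant of a zero surgery with respect to the abelianization is the average of the Levine--Tristram signature function~\cite[Proposition~5.1]{COT2}. For $T$ this average is $-4/3$. We chose trefoils as building blocks because no other nonzero value can occur.

\begin{lemma}\label{lem:trefoil}
Let $\phi\colon\pi_1(M_T)\to\Gamma$ be a homomorphism to a torsion-free group. Then $\rho(M_T,\phi)$ is $0$ if $\phi$ kills the meridian, and is $-4/3$ otherwise.
\end{lemma}

\begin{proof}
The meridian $\mu$ normally generates the group, so in the first case $\phi$ is trivial. Suppose that $\phi(\mu)\neq1$.

The manifold $M_T$ is the mapping torus of a rotation of order six of the hexagonal torus. It therefore has a flat metric, and $\pi_1(M_T)=\Z^2\rtimes\langle\mu\rangle$. We claim that $\ker\phi\subset\Z^2$. Otherwise, after taking a sixth power, the kernel contains $\mu^{6k}v$ for some $k\neq0$ and $v\in\Z^2$. Conjugating by $\mu^3$ shows that it also contains $\mu^{6k}v^{-1}$. Since $\mu^6$ is central, it contains $\mu^{12k}$, which is impossible as $\Gamma$ is torsion-free.

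So the cover determined by $\ker\phi$ is a Riemannian product $(\R^2/\ker\phi)\times\R$. Analytically, $\rho(M_T,\phi)$ is the difference between the $L^{(2)}$-eta invariant of this cover and the eta invariant of $M_T$. The former is an integral of the pointwise trace of the kernel of $\mathcal{D}e^{-s\mathcal{D}^2}$, where $\mathcal{D}$ is the odd signature operator of the cover~\cite{ChG}. Every point of the cover is fixed by a reflection of the $\R$ factor. This isometry reverses orientation, so it conjugates $\mathcal{D}$ to $-\mathcal{D}$, and the pointwise trace vanishes. Hence $\rho(M_T,\phi)$ does not depend on $\phi$, and equals its value for the abelianization.
\end{proof}

\subsection*{A $4$-manifold bounded by trefoil surgeries}
The next lemma is a version of~\cite[Theorem~8.11]{COT} that keeps track of each branch.

\begin{lemma}\label{lem:V}
There is a compact connected oriented topological $4$-manifold $V$ with $\partial V=M_K$ and $\chi(V)=2g$, such that $H_1(M_K)\to H_1(V)$ is an isomorphism. For each $j$ with $n_j\geq1$, its interior contains closed connected oriented surfaces $A_j$ and $B_j$ with the following properties.
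\begin{enumerate}[(1)]
\item The surfaces are disjointly embedded, except that $A_j$ meets $B_j$ transversely in one point. Each $A_j$ has trivial normal bundle.
\item The groups $\pi_1(A_j)$ and $\pi_1(B_j)$ map into the derived subgroup $\pi_1(V)^{(n_j-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A topological concordance gives a homology cobordism between zero surgeries, which we can glue on at the end. So assume that $K$ itself bounds $\Sigma$.

Let $X$ be the exterior of the first stage $\Sigma_1$. In situation (B), a normal bundle exists by~\cite[Section~9.3]{FQ}. Trivialize the normal bundle so that, when $n_j\geq1$, the second stage surfaces of the $j$th branch meet $\Sigma_1\times S^1\subset\partial X$ in $\alpha_j\times\{1\}$ and $\beta_j\times\{-1\}$. For these $j$ the curve $\alpha_j\times\{1\}$ is null-homologous in $X$. Choose the trivialization so that this holds when $n_j=0$ as well.

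Let $H$ be a handlebody with boundary $\Sigma_1\cup D^2$ in which the $\alpha_j$ bound disjoint disks $D_j$. Set
\[V=X\cup_{\Sigma_1\times S^1}(H\times S^1).\]
Then $\partial V=M_K$ and $\chi(V)=\chi(X)=2g$. The group $\pi_1(V)$ is obtained from $\pi_1(X)$ by killing the curves $\alpha_j\times\{1\}$. So $H_1(V)\cong\Z$, generated by a meridian.

Let $A_j$ be the union of $D_j\times\{1\}$ with the part in $X$ of the second stage surface on $\alpha_j$. Its normal bundle is trivial because $\Sigma$ is framed. To form $B_j$, take two parallel copies in $X$ of the second stage surface on $\beta_j$, and join them by the annulus in $\beta_j\times S^1$ that contains $\beta_j\times\{1\}$. The only intersection points are $(\alpha_j\cap\beta_j)\times\{1\}$. The basis curves of the second stage surfaces bound gropes of height $n_j-1$ in $X$, which gives (2).
\end{proof}

We enlarge $V$ by the usual cobordisms associated to satellites; see~\cite[Section~2]{CHL}. Given $P(J,\eta)$, form $\EE$ from $M_P\times[0,1]$ and $M_J\times[0,1]$ by identifying $\nu\eta\times\{1\}$ with the surgery solid torus in $M_J\times\{1\}$. This is a cobordism from $M_{P(J,\eta)}$ to $M_P\sqcup M_J$, in which $\eta$ is freely homotopic to a meridian of $J$. It deformation retracts to the union of $M_{P(J,\eta)}$ and that solid torus, attached along $\partial E_J$. In particular $H_1(M_{P(J,\eta)})\to H_1(\EE)$ is an isomorphism.

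Attach such cobordisms to $V$ one after another, undoing all the operations used to build $K$. First split $K$ into its summands $\pm K_n$. Then split $K_n$ into $R_n$ and $T\#T$, and split $R_{k+1}$ into $R_k$ and $R$ for $k=n-1,\dots,1$. Finally split each $R$ and each $T\#T$ into two trefoils. For summands $-K_n$, use mirror images throughout. Call the resulting $4$-manifold $W$, and put $\pi=\pi_1(W)$. Then $H_1(W)\cong\Z$.

Label the summands of $K$ by an index $i$. Let $I_n$ be the set of the $|a_n|$ indices that label copies of $\pm K_n$, and let $\varepsilon_i$ be the sign of $a_n$ for $i\in I_n$. Each $i\in I_n$ contributes the following components to $\partial W$:
\begin{itemize}
\item copies $M_{i,0},\dots,M_{i,n-1}$ of $\varepsilon_iM_T$, where $M_{i,k}$ contains a meridian $\mu_{i,k}$ and a copy $\eta_{i,k}$ of $\eta$;
\item copies $M'_{i,0},\dots,M'_{i,n-1}$ of $-\varepsilon_iM_T$;
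\item two \emph{terminal} copies of $\varepsilon_iM_T$, coming from $T\#T$.
\end{itemize}
Join each component to the basepoint of $W$ by a path. By construction, the following hold in $\pi$ up to conjugation and inversion.
\begin{enumerate}[(W1)]
\item The element $\mu_{i,0}$ is a meridian of $K$, and so generates $H_1(W)$.
\item We have $\mu_{i,k+1}=\eta_{i,k}$ for $k\leq n-2$.
\item The meridian of $M'_{i,k}$ equals $\mu_{i,k}$.
\item The meridians of both terminal components equal $c_i=[\eta_{i,n-1},t_i]$, for some $t_i\in\pi$ that generates $H_1(W)$.
\end{enumerate}
In (W4), $c_i$ is the class of the curve $\gamma_n=\partial\Theta_n$. The group $\pi_1(M_{i,k})$ is normally generated by $\mu_{i,k}$, and $\eta_{i,k}$ lies in its commutator subgroup. So induction on $k$ gives
\begin{equation}\label{eq:depth}
\operatorname{im}\big(\pi_1(M_{i,k})\to\pi\big)\subset\pi^{(k)},\qquad\eta_{i,k}\in\pi^{(k+1)},\qquad c_i\in\pi^{(n)}\ \text{ for }i\in I_n.
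\end{equation}

Our coefficient systems come from Harvey's rational derived series~\cite{Har}. Here $\pi^{(0)}_r=\pi$, and $\pi^{(k+1)}_r$ is the kernel of $\pi^{(k)}_r\to H_1(\pi^{(k)}_r;\Q)$. We have $\pi^{(k)}\subset\pi_r^{(k)}$. Put
\[\Gamma_k=\pi/\pi^{(k)}_r,\qquad N_k=\pi^{(k)}_r/\pi^{(k+1)}_r\subset\Gamma_{k+1}.\]
Each $\Gamma_k$ is PTFA, and we write $\KK_k$ for its skew field. Each $N_k$ is a torsion-free abelian group, and a right $\Z\Gamma_k$-module under conjugation. Moreover $H_1(W;\Q\Gamma_k)=N_k\otimes\Q$.

For $k\geq1$, let $\lambda_k$ be the intersection form on $H_2(W;\KK_k)$, taken to be linear in the second variable. The surfaces $A_j$ and $B_j$ with $n_j>k$ lift to the $\Gamma_k$-cover. Let $\HH_k\subset H_2(W;\KK_k)$ be the span of their lifts. For suitable lifts and orientations, their intersection matrix is a block sum of matrices $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. It is metabolic and invertible over $\Z\Gamma_k$. So $\HH_k$ has dimension $2(g-b_k)$, and $H_2(W;\KK_k)=\HH_k\oplus\HH_k^\perp$.

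\begin{lemma}\label{lem:form}
For $k\geq 1$, the restriction of $\lambda_k$ to $\HH_k^\perp$ has rank at most $2b_k$. Moreover $|\rho(\partial W,\pi\to\Gamma_k)|\leq4b_k$.
\end{lemma}

\begin{proof}
The meridian of $K$ is nontrivial in $\Gamma_k$, so both $V$ and $M_K$ have vanishing $\KK_k$-homology in degrees $0$ and $1$. By duality $H_3(V;\KK_k)=0$. Hence $H_2(V;\KK_k)$ has dimension $\chi(V)=2g$.

We claim that attaching a cobordism $\EE$ does not change the rank of the intersection form. Let $W''=W'\cup\EE$ be one step in the construction of $W$, with coefficients restricted from $W$. By excision,
\[H_2(W'',W';\KK_k)\cong H_2(M_J,E_J;\KK_k)\cong H_0(S^1;\KK_k),\]
where $S^1$ is a meridian of $J$. If this meridian is nontrivial in $\Gamma_k$, the group is zero. Otherwise the coefficients are untwisted on $M_J$, and $H_2(M_J;\KK_k)$ maps onto the group. In both cases $H_2(W'';\KK_k)$ is spanned by classes from $W'$ and classes from $M_J\subset\partial W''$. The latter lie in the radical of the form, which proves the claim.

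So $\lambda_k$ has rank at most $2g$, and its restriction to $\HH_k^\perp$ has rank at most $2g-2(g-b_k)=2b_k$. It follows that $|\sigma^{(2)}(\lambda_k)|\leq2b_k$. The group $H_2(V;\Q)$ also has dimension $2g$. The same argument with the same surfaces and untwisted coefficients gives $|\sigma(W)|\leq2b_k$. Now apply \eqref{eq:defect}.
\end{proof}

\subsection*{Most infection curves survive}
Relations among the curves $\eta_{i,k}$ produce matrices of the kind studied in Section~\ref{sec:rank}.

\begin{lemma}\label{lem:linking}
Let $0\leq k\leq n-1$ and $I\subset I_n$. For $i\in I$, let $x_i\in N_k$ be the class of $\mu_{i,k}$, which we assume is nontrivial, and let $y_i\in N_{k+1}$ be the class of $\eta_{i,k}$. Let $S$ be an $I\times I'$ matrix over $\Z\Gamma_{k+1}$ such that $\sum_iy_iS_{ia}=0$ for all $a\in I'$. Then there are a matrix $L=\diag(\pm\Delta(x_i)^{-1})$ and a matrix $Z$ over $\Q\Gamma_{k+1}$ such that
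\[\rank_{\KK_{k+1}}(S^*LS+Z)\leq2b_{k+1}.\]
\end{lemma}

\begin{proof}
Let $\tilde\eta$ be a lift of $\eta$ to the infinite cyclic cover of $M_T$. Choose a $2$-chain $f$ with $\partial f=\tilde\eta\,\Delta(t)$, and let $u(t)\in\Z[t^{\pm1}]$ be the equivariant intersection number of $f$ with a push-off of $\tilde\eta$. Then $u/\Delta$ represents the Blanchfield self-pairing of $\eta$. This pairing is hermitian and nonsingular, and $\eta$ generates the module. So $u$ represents a real unit of $\Z[t^{\pm1}]/\Delta$, which is the ring of Eisenstein integers. Thus $u\equiv\pm1\pmod\Delta$.

Write $\Lambda=\Q\Gamma_{k+1}$ and $\lambda=\lambda_{k+1}$. By \eqref{eq:depth}, the map $\pi_1(M_{i,k})\to\Gamma_{k+1}$ has image in the abelian group $N_k$. So the induced cover of $M_{i,k}$ is a disjoint union of infinite cyclic covers, and it contains chains $\tilde\eta_i$ and $f_i$ with $\partial f_i=\tilde\eta_i\,\Delta(x_i)$. The cycle $\tilde\eta_i$ represents $y_i\in H_1(W;\Lambda)$. By hypothesis there are $2$-chains $z_a$ in $W$, with coefficients in $\Lambda$, such that $\partial z_a=\sum_i\tilde\eta_iS_{ia}$. Then
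\[w_a=z_a-\sum_if_i\,\Delta(x_i)^{-1}S_{ia}\]
is a cycle with coefficients in $\KK_{k+1}$.

To compute $\lambda(w_a,w_b)$, arrange that $z_b$ is a product in a collar of $\partial W$. Push $w_a$ to the inner end of this collar, and perturb it so that the two copies of each curve $\eta_{i,k}$ are disjoint. There are two contributions to the intersection number. The intersections of $z_a$ with $z_b$ give an element of $\Lambda$. The intersections of the chains $f_i$ in $w_a$ with the product part of $z_b$ give $\sum_i\pm\overline{S_{ia}}\,\Delta(x_i)^{-1}u(x_i)\,S_{ib}$, with signs depending only on $i$. Hence
\[\lambda(w_a,w_b)\equiv(S^*LS)_{ab}\pmod\Lambda.\]

The surfaces $A_j$ and $B_j$ miss $\partial W$, so their lifts pair with each $w_a$ to give elements of $\Lambda$. Their own intersection matrix is invertible over $\Lambda$. Therefore the component $h_a$ of $w_a$ in $\HH_{k+1}$ is a $\Lambda$-linear combination of these lifts, and $\lambda(h_a,h_b)\in\Lambda$. The intersection matrix of the classes $w_a-h_a\in\HH_{k+1}^\perp$ thus has the form $S^*LS+Z$, with $Z$ a matrix over $\Lambda$. Its rank is at most $2b_{k+1}$ by Lemma~\ref{lem:form}.
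\end{proof}

\begin{proposition}\label{prop:survive}
Let $n\geq2$. The number of $i\in I_n$ for which $c_i$ is trivial in $\Gamma_{n+1}$ is at most
\[e_n:=12(b_1+\dots+b_n).\]
\end{proposition}

\begin{proof}
We construct sets $I_n=I^0\supset I^1\supset\dots\supset I^{n-1}$, with $|I^k\sm I^{k+1}|\leq12b_{k+1}$, such that the classes of the $\mu_{i,k}$, for $i\in I^k$, form a $6$-primitive family in $N_k\subset\Gamma_{k+1}$. For $k=0$ this holds by (W1), since $N_0=\Gamma_1\cong\Z$.

Suppose that $I^k$ has been constructed, and let $y_i\in N_{k+1}$ be the class of $\eta_{i,k}$ for $i\in I^k$. Assume first that $k\leq n-2$. Let $P$ be the $\Z\Gamma_{k+1}$-submodule generated by the $y_i$. For $p\in\{2,3\}$, put
\[I'_p=\{a\in I^k\mid y_a\in pP\}.\]
For each $a\in I'_p$, choose a relation $y_a=p\sum_iy_iv_{ia}$ with $v_{ia}\in\Z\Gamma_{k+1}$. The matrix $S_{ia}=\delta_{ia}-pv_{ia}$ satisfies the hypothesis of Lemma~\ref{lem:linking}. It also satisfies that of Proposition~\ref{prop:rank}, with $\Gamma=\Gamma_{k+1}$, $N=N_k$, $G=\Gamma_k$ and all $u_a=1$. Comparing the two conclusions gives $|I'_p|\leq6b_{k+1}$.

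Set $I^{k+1}=I^k\sm(I'_2\cup I'_3)$. The $y_i$ with $i\in I^{k+1}$ lie in neither $2P$ nor $3P$, and they generate a submodule of $P$. So they form a $6$-primitive family. By (W2), so do the classes of the corresponding $\mu_{i,k+1}$.

Now let $k=n-1$, and let $I'$ be the set of $a\in I^{n-1}$ for which $c_a$ is trivial in $\Gamma_{n+1}$. By (W4) this means that $y_a(1-t_a)=0$ in $N_n$. Since $n\geq2$ and $t_a$ generates $H_1(W)$, the image of $t_a$ in $\Gamma_n$ does not lie in $N_{n-1}$. So Lemma~\ref{lem:linking} and Proposition~\ref{prop:rank} both apply to $S_{ia}=\delta_{ia}(1-t_a)$, and they give $|I'|\leq6b_n$. Altogether we have discarded at most $12(b_1+\dots+b_{n-1})+6b_n\leq e_n$ indices.
\end{proof}

\subsection*{The lower bounds}
Fix $n\geq2$, and compute $\rho(\partial W,\pi\to\Gamma_{n+1})$ by Lemma~\ref{lem:trefoil}. By (W3), the contributions of $M_{i,k}$ and $M'_{i,k}$ cancel. The two terminal components of the $i$th summand together contribute $-\frac83\varepsilon_i$ if $c_i$ is nontrivial in $\Gamma_{n+1}$, and zero otherwise. So Lemma~\ref{lem:form} gives
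\[\Big|\sum_{i\,:\,c_i\neq1\text{ in }\Gamma_{n+1}}\varepsilon_i\Big|\leq\frac32\,b_{n+1}.\]
If $i\in I_l$ with $l>n$, then $c_i$ is trivial in $\Gamma_{n+1}$ by \eqref{eq:depth}. If $l\leq n$, then all but at most $e_l$ of the $c_i$ with $i\in I_l$ are nontrivial in $\Gamma_{l+1}$, and hence in $\Gamma_{n+1}$. Therefore
\begin{equation}\label{eq:key}
|a_2+\dots+a_n|\leq\frac32\,b_{n+1}+\sum_{2\leq l\leq n,\ a_l\neq0}e_l\qquad\text{for all }n\geq2.
\end{equation}

\begin{proposition}\label{prop:lower}
For every $q\geq1$ we have $\sum_n|a_n|(2q)^{-n-1}\leq80\,\|K\|^q_{top}$.
\end{proposition}

\begin{proof}
Consider any grope $\Sigma$ as in situation (A). Put $x=1/(2q)\leq1/2$ and $\beta=\sum_jx^{n_j}$, so that $\beta\leq\|\Sigma\|^q$ by \eqref{eq:basic}. Then
\[\sum_{k\geq0}b_kx^k=\frac{\beta}{1-x}\leq2\beta.\]
Replacing a sequence by its partial sums multiplies its generating function by $1/(1-x)\leq2$. Hence $\sum_ne_nx^n\leq48\beta$ and $\sum_n(e_2+\dots+e_n)x^n\leq96\beta$.

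Let $s_n=a_2+\dots+a_n$, with $s_1=0$. By \eqref{eq:key},
\[\sum_n|s_n|x^{n+1}\leq3\beta+96x\beta\leq51\beta.\]
Since $a_n=s_n-s_{n-1}$, we obtain $\sum_n|a_n|x^{n+1}\leq51(1+x)\beta\leq80\,\|\Sigma\|^q$. Take the infimum over $\Sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:genus}
For all $n\geq 2$ and $m\geq 1$, the knot $mK_n\in\GG_{n+2}$ satisfies
\[g_4^{top}(mK_n)\geq \frac{m}{12n+2}.\]
\end{theorem}

\begin{proof}
In situation (B) we have $b_k=g$ for all $k$. For $K=mK_n$, inequality \eqref{eq:key} reads $m\leq\frac32g+12ng$.
\end{proof}

\section{Exact values of the norm}\label{sec:exact}

Conant, Schneiderman and Teichner~\cite{CST} showed that a Whitney tower in $B^4$ can be cut into concordances and single clasper surgeries. The next proposition is the counterpart of their result for symmetric gropes bounded by knots. We give a direct proof, which shares their idea of enclosing each piece in its own $4$-ball.

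\begin{proposition}\label{prop:generate}
For $h\geq2$, the group $\GG_h$ is generated by knots that bound simple gropes of height $h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, a knot $K\in\GG_h$ bounds a dyadic symmetric grope $\Sigma$ of height $h$. We use induction on the genus $g$ of its first stage $\Sigma_1$. There is nothing to prove if $g\leq1$, so let $g\geq2$.

Choose caps for $\Sigma$ as in Section~\ref{sec:examples}. The union of the $j$th branch and its caps is collapsible, so a thin regular neighborhood $U_j$ of it is a $4$-ball. These balls are disjoint. Each meets $\Sigma_1$ in a punctured torus around $\alpha_j\cup\beta_j$, together with a small disk around each intersection point of its caps. Hence $\Sigma_0=\Sigma_1\sm\bigcup_j\operatorname{int}U_j$ is a connected planar surface.

Join $U_2,\dots,U_g$ to $\partial B^4$ by thickened arcs that miss $\Sigma$ and $U_1$. Removing these thickened arcs and all the $U_j$ from $B^4$ leaves a copy of $S^3\times[0,1]$, with $S^3\times\{0\}=\partial U_1$. In it, $\Sigma_0$ is a connected cobordism between two links.

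Put $\Sigma_0$ in normal form, with the minima first, then all the saddles as disjoint bands in one level, and then the maxima. Since $\Sigma_0$ is connected, some subset of the bands fuses the link just below the saddle level into a knot. Move those bands slightly lower than the others. There is now a level sphere that meets $\Sigma$ in a single knot $K'\subset\Sigma_0$.

This sphere bounds a $4$-ball $U\subset B^4$ that contains $U_1$ and misses the other $U_j$. The circle $K'$ cuts $\Sigma_1$ into two connected pieces. The inner piece contains one of the $g$ punctured tori and the outer piece contains the others, so their genera are $1$ and $g-1$. Thus $\Sigma\cap U$ is a simple grope of height $h$ bounded by $K'$.

The rest of $\Sigma$ lies in $B^4\sm\operatorname{int}U\cong S^3\times[0,1]$. Remove a neighborhood of an arc in $\Sigma_1$ that joins $K'$ to $K$ and misses the branches. This shows that $K\#-K'$ bounds a dyadic symmetric grope of height $h$ whose first stage has genus $g-1$, and the induction hypothesis applies.
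\end{proof}

\begin{theorem}\label{thm:exact}
For every $n\geq 1$ there are infinitely many knots $K\in\GG_{n+1}\sm\GG_{n+2}$, linearly independent in $\CC^{top}$, such that $\|K\|^q=\|K\|^q_{top}=(2q)^{-n}$ for all $q\geq 1$.
\end{theorem}

\begin{proof}
Horn~\cite{Hor1} proved that $\GG_h/\GG_{h.5}$, which is a quotient of $\GG_h/\GG_{h+1}$, has infinite rank for every $h\geq2$. So by Proposition~\ref{prop:generate} there are infinitely many knots that bound simple gropes of height $n+1$ and are linearly independent modulo $\GG_{n+2}$. Topologically slice knots lie in $\GG_{n+2}$~\cite[Remark~2.8]{CHP}, so these knots are independent in $\CC^{top}$.

Let $K$ be one of them. Then $\|K\|^q\leq(2q)^{-n}$ by \eqref{eq:basic}. A knot topologically concordant to $K$ does not lie in $\GG_{n+2}$, so every branch-symmetric grope that it bounds has a branch of length at most $n$. Hence \eqref{eq:basic} also gives $\|K\|^q_{top}\geq(2q)^{-n}$.
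\end{proof}

\begin{remark}
The formula for $\|\Sigma\|^q$ makes sense for all $q>0$, and the proof of Theorem~\ref{thm:exact} only uses that $2q\geq1$. On the other hand, if $q\leq1/2$ then every branch contributes at least $1$ by \eqref{eq:basic}, so $\|K\|^q$ is the slice genus. Thus $d^q$ is non-discrete on $\CC$ exactly when $q>1/2$.
\end{remark}

\end{document}
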